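\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}

\newcommand{\kk}{\Bbbk}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathbf{F}}
\newcommand{\Nil}{\mathbf{N}}
\newcommand{\F}{\mathsf{F}}
\newcommand{\Aug}{\mathfrak{I}}
\newcommand{\I}{\mathtt{I}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathsf{o}}

\title[A deletion identity for polynomial functors]{A deletion identity, with applications to polynomial functors over free nilpotent groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fix a nonzero commutative ground ring. A theorem of Minkyu Kim says that lowering the class of free nilpotent groups to $c$ leaves the category of polynomial functors of degree at most $d$ unchanged exactly when $d\leq c$. We prove this from the definition of cross effects, using one inclusion--exclusion identity and one commutator of unitriangular matrices. No augmentation quotient or free Lie ring is computed. The same two ingredients give Kim's modular analogue. We also determine a modular threshold for which Kim gave bounds, and include short proofs of the general criteria in Kim's paper.
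\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivating questions}

Throughout, $\kk$ is a commutative ring with unit, and functors $\C\to\kk\text{-}\mathsf{Mod}$ are called $\C$-modules. Suppose that $\C$ is \emph{monoidal with zero unit}, meaning that its monoidal unit is a zero object. Cross effects then define polynomial $\C$-modules and their degrees \cite{EML,HPV}. Kim \cite{Kim} studies two questions.
\begin{enumerate}
\item[(Q1)] What is the set $\mathrm{D}(\C)$ of degrees of polynomial $\C$-modules?
\item[(Q2)] Given a strong monoidal functor $\xi:\C\to\D$, what is the set $\Gamma(\xi)$ of those $d$ for which restriction along $\xi$ is an equivalence on modules of degree at most $d$?
\end{enumerate}
The central case is (Q2) for the categories $\Nil_c$ of finitely generated free nilpotent groups of class at most $c$, together with the category $\Nil_\infty=\G$ of finitely generated free groups. These are monoidal under the coproduct. The first results, in degrees at most $2$, are due to Baues and Pirashvili \cite{BP}.

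\subsection{Main results}

Our main purpose is to give an elementary proof of Kim's answer in this case.

\begin{main}[{\cite[Theorem 6]{Kim}}]\label{A}
Let $\kk\neq0$ and $1\leq c<c'\leq\infty$. Then
\[
\Gamma(\Nil_{c'}\to\Nil_c)=\Gamma(\Nil_{c'}^{\op}\to\Nil_c^{\op})=\{0,1,\dots,c\}.
\]
\end{main}

The proof in \cite{Kim} constructs ideals that encode polynomiality, identifies them with powers of augmentation ideals, and compares their graded pieces. The comparison uses the Sandling--Tahara theorem \cite{ST}, the structure of the lower central factors of free groups, and a change of coefficients.

The proof in Section \ref{sec:nil} needs none of this. A commutator $[y_0,\dots,y_c]$ becomes trivial when any one of its letters is deleted. Inclusion--exclusion therefore shows that a functor of degree at most $c$ cannot detect it. On the other hand, one matrix computation shows that a Passi functor of degree at most $c+1$ does detect it.

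For a prime $p$, let $D_{c,p}$ be the $c$-th dimension subgroup over $\mathbb{F}_p$. Let $\Nil_{c,p}$ be the category of the groups $F/D_{c+1,p}(F)$ with $F$ in $\G$, and put $\Nil_{\infty,p}=\G$.

\begin{main}\label{B}
Let $\kk$ be a field of characteristic $p>0$, and let $1\leq c<c'\leq\infty$. Write $[n]=\{0,\dots,n\}$.
\begin{enumerate}
\item $\Gamma(\Nil_{c',p}\to\Nil_{c,p})=[c]$.
\item $[c]\subset\Gamma(\Nil_c\to\Nil_{c,p})\subset[s-1]$, where $s$ is the least power of $p$ exceeding $c$.
\item More precisely, $\Gamma(\Nil_c\to\Nil_{c,p})=[\ell-1]$, where $\ell$ is the least multiple of $p$ exceeding $c$.
\end{enumerate}
Passing to opposite categories does not change these sets.
\end{main}

Parts (1) and (2) are \cite[Theorems 9 and 7]{Kim}. They are proved there with Quillen's theorem \cite{Qui} and the Poincar\'e--Birkhoff--Witt theorem, and we use neither. Part (3) appears to be new. It is the only statement for which we quote a structure theorem, namely the Jennings--Lazard formula.

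\subsection{General base categories}

The other principal theorems of \cite{Kim} play no role in our proofs of Theorems \ref{A} and \ref{B}. We prove them as well, since little extra work is needed.

\begin{main}[{\cite[Theorems 1, 5 and 8]{Kim}}]\label{C}
Let $\C$ be monoidal with zero unit, and let $c\geq1$.
\begin{enumerate}
\item $\mathrm{D}(\C)=\mathrm{D}(\C^{\op})$, and this set is $\{0\}$ or $\NN$.
\item If $\kk\neq0$, then $\mathrm{D}(\Nil_c)=\NN$.
\item If $\kk$ is a field and $p$ is a prime, then $\mathrm{D}(\Nil_{c,p})=\NN$ exactly when $\kk$ has characteristic $p$.
\end{enumerate}
\end{main}

For small $\C$, Kim's \emph{polynomiality ideal} $\I^{(d)}_\C$ consists of the morphisms of the linearization $\kk\C$ that act as zero on all modules of degree at most $d$. Put $\I^{(-1)}_\C=\kk\C$.

\begin{main}[{\cite[Theorems 2, 3 and 4]{Kim}}]\label{D}
Let $\C$ and $\D$ be small and monoidal with zero unit.
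\begin{enumerate}
\item The inclusions $\I^{(0)}_\C\supset\I^{(1)}_\C\supset\cdots$ are all strict if $\mathrm{D}(\C)=\NN$, and are all equalities otherwise.
\item Let $\xi:\C\to\D$ be full, strong monoidal and the identity on objects. Then $d\in\Gamma(\xi)$ if and only if $\I^{(j-1)}_\C/\I^{(j)}_\C\to\I^{(j-1)}_\D/\I^{(j)}_\D$ is bijective for all $j\in[d]$.
\item Let $\C$ be a Lawvere theory with a zero object, in which $1$ is a monoid object. Assume that each monoid $\C_n=\C(n,1)$ is generated by morphisms factoring through one of the $n$ projections $n\to1$. Then the component of $\I^{(d)}_\C$ in $\kk\C(n,m)=\kk[\C_n^{\times m}]$ is the $(d+1)$-st power of the augmentation ideal.
\end{enumerate}
\end{main}

\subsection{Earlier work}

Deleting letters from an iterated commutator is a familiar device in the theory of finite type invariants, where it is called $n$-triviality; see \cite[Lemma 2.10]{KL} and \cite{Sta}. It also underlies the description of Higgins commutators by cross effects. In that language, Geenis, Hartl and Van der Linden \cite[Section 1]{GHV} prove a relative of Proposition \ref{descent}. Their result concerns reduced polynomial functors between semi-abelian categories that preserve reflexive coequalizers.

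The functors $\kk[G]/\Aug(G)^{d+1}$ go back to Passi \cite{Pas}, and their polynomiality is well known. Djament, Pirashvili and Vespa \cite[Proposition 2.7]{DPV} proved Theorem \ref{D}(3) for free groups over $\ZZ$. Our use of the product word $y_0\cdots y_d$ comes from their proof. Kim observes in \cite[Section 9.2]{Kim} that this identification of ideals already gives the equivalences in degrees at most $c$. Detecting commutators by unitriangular matrices is classical, and amounts to reading one coefficient of the Magnus expansion \cite{Mag}. We do not need Magnus's theorem on dimension subgroups.

Section \ref{sec:general} largely condenses Kim's own arguments. In particular, the use of endomorphism algebras in Theorem \ref{C} is taken from \cite[Section 2.2]{Kim}, and Lemma \ref{monomial} is a shorter form of a computation in \cite[Section 6.4]{Kim}. We do not treat Kim's supplementary results on arbitrary radical functors or on analytic functors.

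\medskip
Section \ref{sec:prelim} contains the definitions. Theorem \ref{A} is proved in Section \ref{sec:nil}, Theorem \ref{B} in Section \ref{sec:mod}, and Theorems \ref{C} and \ref{D} in Section \ref{sec:general}.

\section*{Notation}

\begin{itemize}
\item $\NN=\{0,1,2,\dots\}$ and $[n]=\{0,\dots,n\}$.
\item $\F_n$ is the free group on $x_1,\dots,x_n$.
\item $[a,b]=a^{-1}b^{-1}ab$ and $[a_0,\dots,a_d]=[[a_0,\dots,a_{d-1}],a_d]$, read as $a_0$ when $d=0$. These commutators, with $a_i\in G$, generate the term $\gamma_{d+1}(G)$ of the lower central series.
\item $\Aug(H)\subset\kk[H]$ is the augmentation ideal of a monoid $H$. Its $r$-th power is spanned by the products $(g_1-1)\cdots(g_r-1)$ with $g_i\in H$.
\item $D_{r,p}(G)=G\cap(1+\Aug(G)^r)$, computed in $\mathbb{F}_p[G]$. It contains $\gamma_r(G)$.
\end{itemize}

\section{Polynomial functors and descent}\label{sec:prelim}

In this section, we recall the definition of degree and restate (Q2) as a factorization problem.

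\subsection{Recollections on cross effects}

Let $(\C,\vee,\ast)$ be monoidal with zero unit. We extend every $\C$-module $M$ linearly to $\kk\C$. Let $e_i$ be the endomorphism of $X_0\vee\cdots\vee X_d$ given by the zero morphism on $X_i$ and the identity on the other factors. The $e_i$ are commuting idempotents. Put
\[
\alpha=\alpha_{X_0,\dots,X_d}=(\id-e_0)\cdots(\id-e_d).
\]
The cross effect $\mathrm{cr}_{d+1}M(X_0,\dots,X_d)$ is the common kernel of the $M(e_i)$, which is the image of $M(\alpha)$. Thus $\deg M\leq d$ means that $M(\alpha)=0$ for all $X_0,\dots,X_d$. The degree of $M$ is the least such $d\in\NN$. From $(\id-e_0)(\id-e_0e_1)=\id-e_0$ we get
\begin{equation}\label{split}
\alpha_{X,X',X_1,\dots,X_d}=(\alpha_{X,X'}\vee\id)\circ\alpha_{X\vee X',X_1,\dots,X_d},
\end{equation}
so $\deg M\leq d$ implies $\deg M\leq d+1$. The condition $\deg M\leq d$ passes to quotients of $M$. It also passes to the $\C^{\op}$-modules $\hom_\kk(M(-),V)$, since $\alpha$ is the same element for $\C$ and for $\C^{\op}$.

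\subsection{Descent}

Let $\xi:\C\to\D$ be full, strong monoidal and the identity on objects. Say that a $\C$-module $M$ \emph{descends to $\D$} if $\xi(f)=\xi(g)$ implies $M(f)=M(g)$.

\begin{lemma}\label{formal}
Restriction along $\xi$ identifies $\D$-modules with the $\C$-modules that descend, and preserves degrees. Hence $d\in\Gamma(\xi)$ if and only if every $\C$-module of degree at most $d$ descends. Moreover, $\Gamma(\xi)=\Gamma(\xi^{\op})$.
\end{lemma}

\begin{proof}
Restriction is fully faithful with the stated image because $\xi$ is full and the identity on objects. It preserves degrees because the structure isomorphism of $\xi$ conjugates $\xi(\alpha)$ to the element $\alpha$ of $\D$. If $M$ distinguishes $f,g:X\to Y$, then so does $\hom_\kk(M(-),M(Y))$, by evaluation at $\id_{M(Y)}$. This gives $\Gamma(\xi^{\op})\subset\Gamma(\xi)$, and equality follows by symmetry.
\end{proof}

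\section{Polynomial $\Nil_c$-modules}\label{sec:nil}

In this section, we prove Theorem \ref{A}. By Lemma \ref{formal}, we may work throughout with covariant functors on $\G$.

\subsection{The deletion identity}

Let $f:\F_m\to\F_n$ be a homomorphism, and fix a generator $x_j$ of $\F_m$. For $a\in\F_n$, let $f_a$ be the homomorphism that sends $x_j$ to $f(x_j)a$ and agrees with $f$ on the other generators. For an $\G$-module $M$, put
\[
T_n(M)=\{a\in\F_n\mid M(f_a)=M(f)\text{ for all }m,\ f\text{ and }j\}.
\]
This is a subgroup, since $(f_a)_b=f_{ab}$. Two homomorphisms become equal in $\Nil_c$ exactly when their values on each generator agree modulo $\gamma_{c+1}$. Changing one value at a time, we see that
\begin{equation}\label{test}
M\text{ descends to }\Nil_c\iff\gamma_{c+1}(\F_n)\subset T_n(M)\text{ for all }n.
\end{equation}

\begin{lemma}\label{deletion}
Let $\deg M\leq d$, let $w$ be a group word in $y_0,\dots,y_d$, and let $a_0,\dots,a_d\in\F_n$. For $S\subset[d]$, let $w_S\in\F_n$ be the value of $w$ at $y_i=1$ for $i\in S$ and $y_i=a_i$ for $i\notin S$. Then
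\[
\sum_{S\subset[d]}(-1)^{|S|}M(f_{w_S})=0 .
\]
\end{lemma}

\begin{proof}
Consider the free group
\[
W=\langle x_1,\dots,x_m,y_0\rangle*\langle y_1\rangle*\cdots*\langle y_d\rangle ,
\]
and form $e_0,\dots,e_d$ and $\alpha$ for this decomposition. Let $t_i:W\to W$ kill $y_i$ and fix the other generators. Then $t_i=e_i$ for $i\geq1$, and $t_0e_0=e_0$. So $M$ annihilates
\[
\beta=(\id-t_0)\cdots(\id-t_d)=(\id-t_0)\,\alpha .
\]
Let $u:\F_m\to W$ send $x_j$ to $x_jw$ and fix the other $x_i$. Let $h:W\to\F_n$ extend $f$ by $y_i\mapsto a_i$. Then $h\beta u=\sum_S(-1)^{|S|}f_{w_S}$, and we apply $M$.
\end{proof}

\begin{prop}\label{descent}
Every $\G$-module of degree at most $c$ descends to $\Nil_c$.
\end{prop}

\begin{proof}
Take $w=[y_0,\dots,y_c]$. Then $w_S=1$ for every nonempty $S$, so Lemma \ref{deletion} reads $M(f_{[a_0,\dots,a_c]})-M(f)=0$. Now use \eqref{test}.
\end{proof}

\subsection{Passi functors}

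Let $P_d$ be the $\G$-module $G\mapsto\kk[G]/\Aug(G)^{d+1}$. The next lemma, applied to a free product of $d+1$ groups, shows that $\deg P_d\leq d$.

\begin{lemma}\label{monomial}
Let a monoid $H$ be generated by submonoids $H_0,\dots,H_d$. For each $i$, let $e_i$ be an endomorphism of $H$ that is trivial on $H_i$ and the identity on each $H_j$ with $j\neq i$. Then $\prod_i(\id-e_i)$ maps $\kk[H]$ into $\Aug(H)^{d+1}$.
\end{lemma}

\begin{proof}
The products $(g_1-1)\cdots(g_r-1)$ with $r\geq0$ and $g_t\in H_{i_t}$ span $\kk[H]$. If $r\leq d$, some index $i$ is missing from $i_1,\dots,i_r$, and $\id-e_i$ kills the product. If $r>d$, the product lies in $\Aug(H)^{d+1}$, which every $e_i$ preserves. The claim follows because the $e_i$ commute.
\end{proof}

For $r\geq1$, put $z_r=[x_1,\dots,x_r]$. Define $\rho_r:\F_r\to\mathrm{GL}_{r+1}(\ZZ)$ by $x_i\mapsto1+E_{i,i+1}$, where the $E_{i,j}$ are the matrix units. The relation $[1+E_{1,i},1+E_{i,i+1}]=1+E_{1,i+1}$ for $i\geq2$ gives
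\begin{equation}\label{matrix}
\rho_r(z_r)=1+E_{1,r+1}.
\end{equation}

\begin{prop}\label{witness}
If $\kk\neq0$, then $P_{c+1}$ does not descend to $\Nil_c$.
\end{prop}

\begin{proof}
Put $r=c+1$, and extend $\rho_r$ to an algebra map from $\kk[\F_r]$ to matrices over $\kk$. It sends $\Aug(\F_r)$ to strictly upper triangular matrices, so it kills $\Aug(\F_r)^{r+1}$. By \eqref{matrix}, it does not kill $z_r-1$. Hence $P_r$ distinguishes the homomorphisms $\F_1\to\F_r$ given by $x_1\mapsto z_r$ and $x_1\mapsto1$. These are equal in $\Nil_c$.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

If $d\leq c$, every module of degree at most $d$ descends to $\Nil_c$ by Proposition \ref{descent}. Suppose that $d>c$. The module $P_{c+1}$ has degree at most $c+1\leq d$. By Proposition \ref{descent} it descends to $\Nil_{c+1}$, and hence to $\Nil_{c'}$. By Proposition \ref{witness} it does not descend to $\Nil_c$. Lemma \ref{formal} now gives the theorem in both variances. \qed

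\section{Polynomial $\Nil_{c,p}$-modules}\label{sec:mod}

In this section, $\kk$ is a field of characteristic $p>0$, and we prove Theorem \ref{B}. Its last assertion is part of Lemma \ref{formal}. Criterion \eqref{test} holds for $\Nil_{c,p}$ with $D_{c+1,p}$ in place of $\gamma_{c+1}$, for the same reason as before.

\subsection{Proof of parts (1) and (2)}

\begin{prop}\label{moddescent}
If $\deg M\leq d$, then $D_{d+1,p}(\F_n)\subset T_n(M)$ for all $n$. In particular, every $\G$-module of degree at most $c$ descends to $\Nil_{c,p}$.
\end{prop}

\begin{proof}
Extend $a\mapsto M(f_a)$ linearly to $\mathbb{F}_p[\F_n]$. Lemma \ref{deletion} with $w=y_0\cdots y_d$ says that this map kills every product $(a_0-1)\cdots(a_d-1)$. So it kills $a-1$ whenever $a\in D_{d+1,p}(\F_n)$.
\end{proof}

This shows that both sets $\Gamma$ contain $[c]$. The module $P_{c+1}$ descends to $\Nil_{c+1,p}$, and hence to $\Nil_{c',p}$. By Proposition \ref{witness} it does not descend to $\Nil_c$, so it does not descend to the further quotient $\Nil_{c,p}$. This proves (1).

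For (2), consider $Q(G)=P_s(G/\gamma_2(G))$, where $P_s$ is defined on all groups by the same formula. As a quotient of $P_s$, the module $Q$ has degree at most $s$, and it clearly descends to $\Nil_c$. In characteristic $p$ we have $x_1^s-1=(x_1-1)^s$. Since $s>c$, it follows that
\begin{equation}\label{power}
x_1^s\in D_{c+1,p}(\F_1).
\end{equation}
On the other hand, $Q(\F_1)=\kk[t]/(t^{s+1})$ with $t=x_1-1$, and there $x_1^s=1+t^s\neq1$. So $Q$ distinguishes $x_1\mapsto x_1^s$ from $x_1\mapsto 1$, and does not descend to $\Nil_{c,p}$. \qed

\subsection{Proof of part (3)}

We use the Jennings--Lazard formula \cite{Jen,Laz}, for which \cite{Pas} is a general reference. For every group $G$,
\[
D_{n,p}(G)=\prod_{ip^j\geq n}\gamma_i(G)^{p^j},
\]
where $H^q$ is the subgroup generated by the $q$-th powers of elements of $H$.

Take $n=c+1$. The factors with $j=0$ lie in $\gamma_{c+1}(G)$. For the other factors, $ip^j$ is a multiple of $p$ and so is at least $\ell$. Hence $D_{c+1,p}(G)\subset\gamma_{c+1}(G)D_{\ell,p}(G)$. By \eqref{test} and Proposition \ref{moddescent}, a module of degree less than $\ell$ that descends to $\Nil_c$ therefore descends to $\Nil_{c,p}$.

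It remains to exclude degree $\ell$. Write $\ell=pr$. Then $r\leq c$, because $pc$ is a multiple of $p$ exceeding $c$. So $Q(G)=P_\ell(G/\gamma_{r+1}(G))$ has degree at most $\ell$ and descends to $\Nil_c$. Since $z_r^p\in D_{c+1,p}(\F_r)$, it suffices to show that $z_r^p\neq1$ in $Q(\F_r)$.

The unitriangular group of size $r+1$ has class $r$, so $\rho_r$ factors through $H=\F_r/\gamma_{r+1}(\F_r)$. Let $\tau:H\to\ZZ$ be its upper right entry. For $0\leq j\leq p$, the function $\tau^j$ is a matrix coefficient of $\rho_r^{\otimes j}$. Give the basis vectors of $\ZZ^{r+1}$ the weights $0,\dots,r$. On the $j$-th tensor power the total weight lies in $[jr]$, and each $g-1$ strictly lowers it. Thus the linear extension of $\tau^j$ kills all products $(g_0-1)\cdots(g_\ell-1)$.

The same is then true of $\binom{\tau}{p}$, which is a rational combination of $\tau^0,\dots,\tau^p$. This function takes integer values, so it induces a $\kk$-linear form on $Q(\F_r)$. By \eqref{matrix}, the form takes the value $\binom pp=1$ at $z_r^p$ and the value $0$ at $1$. \qed

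\section{The set $\mathrm{D}(\C)$ and polynomiality ideals}\label{sec:general}

In this section, we return to an arbitrary ring $\kk$ and prove the two remaining theorems.

\subsection{Proof of Theorem \ref{C}}

Call a $\C$-module $L$ \emph{linear} if $L(\ast)=0$ and $\deg L\leq1$. On $X_0\vee X_1$, such a module satisfies $L(e_0e_1)=0$ and $L(e_0)+L(e_1)=\id$. By induction, $L(X_0\vee\cdots\vee X_r)=\bigoplus_iL(X_i)$, where $e_i$ kills the $i$-th summand and fixes the others. Therefore $\alpha_{X_0,\dots,X_r}$ acts on $L^{\otimes n}$ as the projection onto those summands $L(X_{i_1})\otimes\cdots\otimes L(X_{i_n})$ in which every index occurs. Taking $r=n$ and $r=n-1$ shows that $L^{\otimes n}$ has degree exactly $n\geq1$, provided that $L(Y)^{\otimes n}\neq0$ for some $Y$.

(1) The zero module gives $0\in\mathrm{D}(\C)$. Suppose that some $M$ has degree $d+1\geq1$. Choose $Y,X_1,\dots,X_d$ such that the module
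\[
L=\mathrm{cr}_{d+1}M(-,X_1,\dots,X_d)
\]
has $V=L(Y)\neq0$. We have $L(\ast)=0$, and $\deg L\leq1$ by \eqref{split}. So $\hom_\kk(V,L(-))$ is linear on $\C$, and $\hom_\kk(L(-),V)$ is linear on $\C^{\op}$. Both take the value $\mathrm{End}_\kk(V)$ at $Y$. The tensor powers of this nonzero algebra surject onto it, so they are nonzero. Hence $\mathrm{D}(\C)=\mathrm{D}(\C^{\op})=\NN$. The same argument applies with $\C$ and $\C^{\op}$ exchanged.

(2) The module $G\mapsto\kk\otimes_\ZZ G/\gamma_2(G)$ has degree $1$ and descends to $\Nil_c$.

(3) In characteristic $p$, the same module descends to $\Nil_{c,p}$ by Proposition \ref{moddescent}. In any other characteristic, let $L$ be a linear $\G$-module that descends to $\Nil_{c,p}$, and let $s>c$ be a power of $p$. The map $x_1\mapsto x_1^s$ is the composite of $x_1\mapsto x_1\cdots x_s$ and the folding map $\F_s\to\F_1$. It therefore acts on $L(\F_1)$ as multiplication by $s$. By \eqref{power}, it also acts as zero. Thus $L(\F_1)=0$, so $L=0$. By the proof of (1), no positive degree occurs. \qed

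\subsection{Proof of Theorem \ref{D}}

Let $J\subset\I^{(d)}_\C$ be the two-sided ideal generated by all $\alpha_{X_0,\dots,X_d}$. The module $(\kk\C/J)(X,-)$ has degree at most $d$, and a morphism $f$ with source $X$ sends the class of $\id_X$ to the class of $f$. Hence $\I^{(d)}_\C=J$. In particular, $\deg M\leq d$ if and only if $\I^{(d)}_\C$ annihilates $M$.

(1) It follows that $\I^{(d+1)}_\C\neq\I^{(d)}_\C$ exactly when $d+1\in\mathrm{D}(\C)$. Apply Theorem \ref{C}(1).

(2) Let $K$ be the kernel of $\kk\C\to\kk\D$. It is spanned by the differences $f-g$ with $\xi(f)=\xi(g)$. By Lemma \ref{formal}, $d\in\Gamma(\xi)$ if and only if $K\subset\I^{(d)}_\C$. The description by generators shows that $\xi(\I^{(j)}_\C)=\I^{(j)}_\D$. So the $j$-th map in the statement is onto, with kernel
\[
\bigl(\I^{(j-1)}_\C\cap(K+\I^{(j)}_\C)\bigr)\big/\,\I^{(j)}_\C .
\]
If $K\subset\I^{(j-1)}_\C$, which is automatic for $j=0$, this kernel vanishes exactly when $K\subset\I^{(j)}_\C$. Induction on $j$ gives the assertion.

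(3) Precomposition with any morphism is a homomorphism between the monoids $\C(n,m)=\C_n^{\times m}$, whose units are the zero morphisms. Let $W=n_0+\cdots+n_d$, with projections $\pi_i:W\to n_i$. By hypothesis, $\C(W,m)$ is generated by the submonoids $\C(n_i,m)\circ\pi_i$. Lemma \ref{monomial}, applied to precomposition with the $e_i$, gives $g\circ\alpha\in\Aug(\C(W,m))^{d+1}$ for every $g:W\to m$. Hence $g\circ\alpha\circ h\in\Aug(\C(n,m))^{d+1}$ for every $h:n\to W$. These elements span the component of $\I^{(d)}_\C$ in $\kk\C(n,m)$.

Conversely, let $g_0,\dots,g_d\in\C(n,m)$. Take all $n_i=n$, let $h$ be the diagonal, and let $g$ be the monoid product $(g_0\circ\pi_0)\cdots(g_d\circ\pi_d)$. Then $g\circ\alpha\circ h=(g_0-1)\cdots(g_d-1)$, and such products span $\Aug(\C(n,m))^{d+1}$. \qed

\end{document}
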